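\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Two-sided slow escape]{Two-sided slow escape for quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how precisely the size of an escaping orbit can be prescribed for a quasiregular map $f\colon\R^d\to\R^d$ of transcendental type. Nicks showed that the Julia set contains orbits that escape below any given upper bound tending to infinity. We prove, for every such $f$, that a lower bound may be imposed as well. Apart from a growth restriction, all that is needed is a fixed number of well-spaced radii between the bounds at which the minimum modulus is small.

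We then characterise the maps for which every admissible rate of escape can be followed with a given accuracy. The criterion holds on all regular scales down to a relative error of order $1/\log\log r$ at radius $r$. This threshold is sharp, even for entire functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and let $f\colon\R^d\to\R^d$ be a quasiregular map of \emph{transcendental type}, meaning that $f$ has an essential singularity at infinity. The basic examples are the transcendental entire functions in the plane. The \emph{escaping set}
\[ I(f)=\{x\in\R^d : f^n(x)\to\infty\} \]
is never empty, as was shown by Eremenko \cite{E} for entire functions and by Bergweiler, Fletcher, Langley and Meyer \cite{BFLM} in general. We are concerned with the possible sizes of the iterates on this set, and in particular on its intersection with the Julia set. As in \cite{BN}, a point belongs to the \emph{Julia set} $J(f)$ if the forward images of each of its neighbourhoods cover $\R^d$ up to a set of conformal capacity zero. For entire functions this is the usual Julia set. We write
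\[ M(r,f)=\max_{|x|=r}|f(x)| \quad\mbox{and}\quad m(r,f)=\min_{|x|=r}|f(x)|, \]
and call a positive sequence $(a_n)$ \emph{admissible} if $a_n\to\infty$ and $a_{n+1}=O(M(a_n,f))$.

Nicks \cite[Theorem~1]{N}, extending work of Rippon and Stallard \cite{RSSlow}, proved that for any positive sequence $a_n\to\infty$ there is $\zeta\in I(f)\cap J(f)$ with $|f^n(\zeta)|\le a_n$ for all large $n$. This gives no lower bound for the orbit. The two-sided results of those papers \cite[Theorem~2]{RSSlow}, \cite[Theorem~3]{N} apply to a restricted class of maps: every admissible sequence is followed by some orbit to within a constant factor if and only if $f$ is bounded on a sequence $x_k\to\infty$ for which $|x_{k+1}|/|x_k|$ is bounded. There are versions of these theorems for quasimeromorphic maps \cite{Warren} and for orbits in tracts \cite{Waterman}. For an arbitrary transcendental entire function, the annular itineraries of \cite{RSAnn} locate orbits between consecutive iterates of the maximum modulus. See \cite[\S5.4]{BR} for a survey, and \cite{HW} for recent examples with two-sided bounds in Baker domains.

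Our first result is a two-sided slow escape theorem for every quasiregular map of transcendental type.

\begin{thm}\label{thm1}
For $d\ge2$ and $K\ge1$ there exist $p\in\N$ and $\alpha>0$ with the following property. Let $f\colon\R^d\to\R^d$ be $K$-quasiregular of transcendental type, and let $0<b_n<a_n$ with $b_n\to\infty$. Suppose that, for all large $n$,
\begin{itemize}
\item[(i)] there are $\rho_1,\ldots,\rho_p\in[b_n,a_n]$ with $\rho_{j+1}\ge2\rho_j$ and $m(\rho_j,f)\le b_{n+1}$;
\item[(ii)] $a_{n+1}\le M\bigl(a_n/(\log(a_n/b_n))^{\alpha},f\bigr)$.
\end{itemize}
Then there exists $\zeta\in\R^d$ such that
\[ b_n\le|f^n(\zeta)|\le a_n \quad\mbox{for all large } n. \]
If, for infinitely many $n$, the bound $b_{n+1}$ in \textup{(i)} can be replaced by a fixed constant, then $\zeta$ can be taken in $J(f)$.
\end{thm}

The hypotheses are strengthened forms of two necessary conditions: an orbit obeying these bounds forces $m(\rho,f)\le a_{n+1}$ for some $\rho\in[b_n,a_n]$, and $b_{n+1}\le M(a_n,f)$. The sequences need not be monotonic, and (ii) is automatic when $\log a_{n+1}=O(\log a_n)$, by Lemma~\ref{lem:basic} below.

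Every $f$ of transcendental type has radii $r_k$ with $r_{k+1}\ge2r_k$ and $m(r_k,f)\le1$. Suppose that $a_n\to\infty$ and $\log a_{n+1}=O(\log a_n)$, and let $k(n)$ be the last index with $r_{k(n)}\le a_n$. Then Theorem~\ref{thm1} provides $\zeta\in J(f)$ with
\[ r_{k(n)-p+1}\le|f^n(\zeta)|\le a_n \quad\mbox{for all large } n. \]
This contains \cite[Theorem~1]{N}, because any sequence tending to infinity has a minorant that tends to infinity and at most doubles at each step.

To discuss how accurately a single sequence can be followed, we measure the error on an arbitrary scale.

\begin{defn}
A \emph{gauge} is an unbounded $C^1$ function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi'>0$. It is \emph{regular} if $r\Phi'(r)\log\log r$ is either bounded above or bounded away from zero for large $r$.
\end{defn}

Only the behaviour of $\Phi$ near infinity will matter. Regularity merely excludes strong oscillation: it holds whenever $r\Phi'(r)\log\log r$ has a limit in $[0,\infty]$.

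\begin{thm}\label{thm2}
Let $f\colon\R^d\to\R^d$ be quasiregular of transcendental type and let $\Phi$ be a regular gauge such that
\begin{equation}\label{range}
r\Phi'(r)=O(\log\log r).
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[(a)] for every admissible sequence $(a_n)$ there is $\zeta\in J(f)$ with
\[ \Phi(|f^n(\zeta)|)=\Phi(a_n)+O(1); \]
\item[(b)] there are points $x_k\to\infty$ such that $\Phi(|x_{k+1}|)-\Phi(|x_k|)$ is bounded above and $|f(x_k)|\le1$;
\item[(c)] there are points $x_k\to\infty$ such that $\Phi(|x_{k+1}|)-\Phi(|x_k|)$ is bounded above and $\log^+|f(x_k)|=O(\log|x_k|)$.
\end{itemize}
If $f$ has positive lower order, that is, $\liminf_{r\to\infty}\log\log M(r,f)/\log r>0$, then \eqref{range} can be relaxed to $r\Phi'(r)=O(\log r)$.
\end{thm}

The choice $\Phi(r)=\log r$ gives the two-sided result of \cite{N,RSSlow} quoted above. Coarser gauges cover the maps that it excludes, since every $f$ satisfies (b) for a sufficiently slowly growing regular gauge. Finer gauges remove the constant factor. At the end of the range, $\Phi(r)=\log r\,\log\log r$, statement (a) reads
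\[ |f^n(\zeta)|=a_n\left(1+O\!\left(\frac1{\log\log a_n}\right)\right). \]
Here are two further consequences.

\begin{cor}
Let $f$ be quasiregular of transcendental type and let $(a_n)$ be admissible.
\begin{itemize}
\item[(i)] If $|f^{n+1}(x)|/|f^n(x)|\to1$ for some $x\in I(f)$, then there is $\zeta\in J(f)$ with $|f^n(\zeta)|/a_n\to1$.
\item[(ii)] If $m(r,f)$ is bounded, then there is $\zeta\in J(f)$ with
\[ |f^n(\zeta)|=a_n+O(a_n/\log a_n). \]
\end{itemize}
\end{cor}

The hypothesis of (i) is necessary, as the choice $a_n=n$ shows. Part (ii) applies to every map that is bounded on a path to infinity, and hence to all functions in the Eremenko--Lyubich class. Our last theorem shows that both ranges in Theorem~\ref{thm2}, and the error term in (ii), are best possible.

\begin{thm}\label{thm3}
Let $\Phi$ be any gauge with $r\Phi'(r)/\log\log r\to\infty$. Then there is a transcendental entire function $f$ that satisfies statement \textup{(b)} of Theorem~\ref{thm2}, but for which
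\begin{equation}\label{jump}
\limsup_{n\to\infty}\bigl(\Phi(|f^{n+1}(z)|)-\Phi(|f^n(z)|)\bigr)=\infty \quad\mbox{for all } z\in I(f).
\end{equation}
In particular, statement \textup{(a)} fails for $a_n=\Phi^{-1}(n)$. If $r\Phi'(r)/\log r\to\infty$, then $f$ can be chosen so that $m(r,f)\le1$ for all $r$.
\end{thm}

The proofs in \cite{N,RSSlow} construct a sequence of sets, each of which covers the next. We work backwards with finite sets instead. The main step, Lemma~\ref{lem:pull}, shows that a set of $N$ well-separated points has $N$ equally well-separated preimages in a prescribed shell. As nothing is lost, the step can be repeated indefinitely, and we need no holding-up procedure or division of cases according to the pits effect. Normal families are replaced by a quantitative estimate, obtained by the method of Lewis~\cite{Lewis}.

\begin{remarks}
\mbox{}
\begin{itemize}
\item We do not determine the least $p$ in Theorem~\ref{thm1}, nor whether the logarithm in its condition (ii), or the regularity of the gauge in Theorem~\ref{thm2}, is needed.
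\item For the particular sequence of iterated maximum moduli, \cite[Theorem~2]{N} gives an asymptotic orbit for every $f$, though not always in $J(f)$. Part (i) of the Corollary complements that result. It may also be compared with Sixsmith's criterion \cite{Six} for an entire function to have an orbit comparable to a geometric sequence.
\end{itemize}
\end{remarks}

\section{Preliminary results}\label{sect2}

We refer to \cite{Rickman} for the definition and basic theory of $K$-quasiregular maps. A non-constant quasiregular map $g$ is open, so $|g|$ has no local maxima and no non-zero local minima. We write $B(x,r)$ and $S(x,r)$ for open balls and spheres, put $S(r)=S(0,r)$ and $A(s,t)=\{x:s<|x|<t\}$, and denote closures by a bar.

In Sections~\ref{sect2}--\ref{sect4}, the map $f\colon\R^d\to\R^d$ is $K$-quasiregular of transcendental type, and we abbreviate $M(r)=M(r,f)$ and $m(r)=m(r,f)$. In Sections~\ref{sect2} and~\ref{sect3}, the letters $c$ and $C$ denote positive constants that depend only on $d$ and $K$ and may change from line to line.

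\begin{lem}\label{lem:basic}
\mbox{}
\begin{itemize}
\item[(a)] $M(2r)/M(r)\to\infty$ and $\log M(r)/\log r\to\infty$ as $r\to\infty$.
\item[(b)] All but finitely many points of $\R^d$ have infinitely many preimages.
\item[(c)] The set $J(f)$ is closed, completely invariant and unbounded.
\end{itemize}
\end{lem}

Part (a) is \cite[Lemmas 3.3 and 3.4]{B} and part (b) is Rickman's theorem \cite{Rickman80}. By \cite{BN}, the Julia set is closed, completely invariant and infinite, so it is unbounded by (b).

The following standard argument passes from finite orbits to infinite ones; compare \cite[Lemma~1]{RSSlow}.

\begin{lem}\label{lem:compact}
Let $E_n$, for $n\ge n_0$, be compact sets with $\min_{x\in E_n}|x|\to\infty$, and let $J$ denote either $J(f)$ or $\R^d$. Suppose that for infinitely many $n_1$ there is $x\in J$ with $f^{n-n_0}(x)\in E_n$ for $n_0\le n\le n_1$. Then there is $\zeta\in J$ with $f^n(\zeta)\in E_n$ for all large $n$.
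\end{lem}

\begin{proof}
A subsequential limit $x\in J$ of the given points satisfies $f^{n-n_0}(x)\in E_n$ for all $n\ge n_0$. For large $n$, the point $f^{n-n_0}(x)$ is not one of the exceptions in Lemma~\ref{lem:basic}(b). Each non-exceptional point has a non-exceptional preimage, so $f^{n-n_0}(x)=f^n(\zeta)$ for some $\zeta$, which lies in $J$ by complete invariance.
\end{proof}

\subsection{Harnack's inequality}

We use the following form of the inequality; see \cite[Theorem VI.7.4, Corollary VI.2.8]{Rickman} or \cite[Lemma~5.2]{N}. The case of the minus sign follows by composing $g$ with a sense-preserving M\"obius inversion.

\begin{lem}\label{lem:Harnack}
Let $g$ be $K$-quasiregular and without zeros in $B(x,R)$, and suppose that $h=\pm\log|g|+\mathrm{const}$ is non-negative there. Then, for $0<t<1$,
\[ \max_{\Bbar(x,tR)}h\le\theta(t)\min_{\Bbar(x,tR)}h, \quad\mbox{where } \theta(t)=\exp\bigl(C/\log(1/t)\bigr). \]
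\end{lem}

Using a chain of balls, we obtain $\Theta=\Theta(d,K)>1$ such that, if $g$ has no zeros and $h\ge0$ on $\Abar(s/2,2s)$, then
\begin{equation}\label{sphere}
\max_{S(s)}h\le\Theta\min_{S(s)}h.
\end{equation}
Put $\gamma=\Theta/(\Theta-1)$ and fix an integer $k_0>3$ with $\gamma^{k_0-3}>\Theta^2$.

\begin{lem}\label{lem:shell}
Let $g\colon\R^d\to\R^d$ be non-constant and $K$-quasiregular.
\begin{itemize}
\item[(a)] If $g$ has no zeros in $\Abar(s/2,2s)$ and $m(s,g)\le1$, then
\[ \log M(2s,g)\ge\gamma\log M(s,g). \]
\item[(b)] If $g$ has no zeros in $\Abar(s,2^{k_0}s)$ and $m(t,g)\le1\le M(t,g)$ for $s\le t\le2^{k_0}s$, then $m(2^{k_0}s,g)<m(2s,g)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $T_j=\log M(2^js,g)$ and $\mu_j=-\log m(2^js,g)$. If $g$ has no zeros in $\Abar(2^{j-1}s,2^{j+1}s)$, then \eqref{sphere} applied to $T_{j+1}-\log|g|$ gives
\[ T_{j+1}+\mu_j\le\Theta(T_{j+1}-T_j). \]
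Taking $j=0$ proves (a). In (b) we have $T_j>0$ and $\mu_j\ge0$ for $1\le j\le k_0$, so the same inequality yields $\mu_1\le\Theta T_2$ and $T_{k_0-1}\ge\gamma^{k_0-3}T_2>\Theta^2T_2$. Let $\mu=\max\{\mu_1,\mu_{k_0}\}$. By the minimum principle, $\log|g|+\mu\ge0$ on $\Abar(2s,2^{k_0}s)$, and so \eqref{sphere} gives $T_{k_0-1}\le\Theta\mu$. Hence $\mu>\Theta T_2\ge\mu_1$, which means that $\mu_{k_0}>\mu_1$.
\end{proof}

Next we give a Schottky-type estimate with explicit dependence on the omitted values. The argument is that of Lewis \cite{Lewis}, and we include it in order to keep track of the parameters.

\begin{lem}\label{lem:Schottky}
There is an integer $N=N(d,K)\ge2$ with the following property. Let $g\colon\R^d\to\R^d$ be $K$-quasiregular, and let $H\ge1$ and $0<\delta\le1$. Suppose that $m(r,g)\le e^H$ and that, in $A(re^{-\delta},re^\delta)$, the map $g$ omits points $w_1,\ldots,w_N\in\Bbar(0,1)$ with mutual distances at least $e^{-H}$. Then
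\[ \log M(re^{\delta/2},g)\le e^{C/\delta}H. \]
\end{lem}

\begin{proof}
Let $u=\log^+|g|$. We show that if $g$ omits the $w_i$ in a ball $B=B(x_0,R)$, and $u(x_0)\le H$, then $u\le CH$ on $B(x_0,R/100)$. The lemma follows by applying this with $H,CH,C^2H,\ldots$ along a chain of $O(1/\delta)$ balls of radius $\delta r/2$, running from a minimum point of $|g|$ on $S(r)$ to a maximum point on $S(re^{\delta/2})$.

Put $u_i=\log|g-w_i|$, so that $|u_i^+-u|\le1$, and let $Z=\{y\in B:u(y)\le2H\}$. For $y\in Z$ define
\[ s(y)=\operatorname{dist}(y,\partial B)/100 \quad\mbox{and}\quad T(y)=\max_{\Bbar(y,s(y))}u. \]
Choose $y\in Z$ with $2T(y)\ge\sup_ZT$, and write $T=T(y)$, $s=s(y)$ and $\theta=\theta(1/2)$. Since $x_0\in Z$, it suffices to show that $T<8\theta H$. Suppose that $T\ge8\theta H$.

Let $x\in B(y,8s)\setminus Z$ and let $y'$ be a point of $Z$ nearest to $x$. Then $u=\log|g|>0$ on $B(x,|x-y'|)$. The point $x'=x+\frac9{10}(y'-x)$ satisfies $|x'-y'|<\frac45s\le s(y')$, so Lemma~\ref{lem:Harnack} gives
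\[ u(x)\le\theta(9/10)u(x')\le2\theta(9/10)T. \]
Therefore $u_i\le DT$ on $B(y,8s)$ for every $i$, where $D=2\theta(9/10)+1$.

Let the minimum $-\mu_i$ of $u_i$ on $\Bbar(y,2s)$ be attained at $z_i$. Lemma~\ref{lem:Harnack} applied to $u_i+\mu_i$ gives $T-H+\mu_i\le\theta(3H+\mu_i)$, whence $\mu_i\ge T/(2\theta)$. Now apply the same lemma to $DT-u_i$ on $B(z_i,6s)$. Since $\theta(t)\to1$ as $t\to0$, there is $\eps=\eps(d,K)\in(0,1)$ such that
\[ u_i\le-T/(4\theta)\le-2H \quad\mbox{on } B(z_i,\eps s). \]
Thus $|g-w_i|<e^{-H}/2$ on this ball. These $N$ balls are therefore disjoint, and they lie in $B(y,3s)$. This is impossible if we fix $N>(3/\eps)^d$.
\end{proof}

\subsection{Growth of the maximum modulus}

If $g$ is non-constant and $K$-quasiregular, then $-\log|g|$ is $\mathcal A$-superharmonic for an operator with exponent $d$ and structure constants depending only on $d$ and $K$; see \cite[Chapter~14]{HKM}. Comparison with the $\mathcal A$-potential of a compact set, which is estimated in \cite[Lemma~6.21]{HKM}, gives the following known two-constants theorem.

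\begin{lem}\label{lem:two}
Let $g$ be $K$-quasiregular with $|g|\le1$ on $B(x,2R)$, and suppose that $|g|\le e^{-k}$ on a compact set $E\subset B(x,R)$, where $k>0$. Then
\[ -\log|g|\ge ck\,\capac(E,B(x,2R))^{1/(d-1)} \quad\mbox{on } \Bbar(x,R), \]
where $\capac$ denotes conformal capacity. In particular, if $E$ is a closed ball of radius $s$, then $-\log|g|\ge ck/\log(3R/s)$ on $\Bbar(x,R)$.
\end{lem}

This provides a substitute for the convexity of $\log M(r)$ in $\log r$.

\begin{lem}\label{lem:growth}
For $0<t<r$,
\begin{equation}\label{three}
\log\frac{M(2r)}{M(r)}\ge\frac{c}{\log(3r/t)}\log\frac{M(2r)}{M(t)}.
\end{equation}
Moreover, for all large $r$ and all $0<\delta\le1$,
\begin{equation}\label{thin}
\log\frac{M(re^\delta)}{M(r)}\ge c\,\delta^C\,\frac{\log M(r)}{\log r}.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{three}, apply Lemma~\ref{lem:two} to $f/M(2r)$ with $E=\Bbar(0,t)$. Next put $R=re^\delta$ and consider the increasing function $h(s)=\log(M(R)/M(R-s))$. By \eqref{three} with $t=1$, we have $h(R/2)\ge c\log M(r)/\log r$. If $0<s\le R/2$ and $|x|=R-s$, then $B(x,s/2)$ contains a closed ball of radius $s/16$ that lies in $\Bbar(0,R-5s/4)$. Lemma~\ref{lem:two} applied to $f/M(R)$ on $B(x,s)$ therefore gives $h(s)\ge c\,h(5s/4)$. Iterating this, starting from $s=R-r\ge\delta R/2$, proves \eqref{thin}.
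\end{proof}

Finally, we need a special case of Rickman's comparison of spherical averages of the counting function \cite[Lemma~IV.1.1]{Rickman}. It is obtained by comparing the unit sphere with spheres of radius greater than $M(r^2)$.

\begin{lem}\label{lem:count}
For large $r$, the average over $y\in S(1)$ of the number of solutions of $f(x)=y$ in $\Bbar(0,r)$ is at most $C(\log M(r^2)/\log r)^{d-1}$.
\end{lem}

\section{Proof of Theorem~\ref{thm1}}\label{sect3}

\subsection{A pull-back lemma}

Say that a subset of $\R^d\setminus\{0\}$ is \emph{$\tau$-separated} if $|x-y|\ge\tau\max\{|x|,|y|\}$ for any two of its points $x\ne y$. With $k_0$ and $N$ as in Section~\ref{sect2}, set
\[ \Lambda=2^{k_0+1} \quad\mbox{and}\quad \eta=\tfrac14(8\Lambda)^{-N}. \]

\begin{lem}\label{lem:pull}
There exist an integer $p\ge N$ and $\alpha>0$, depending only on $d$ and $K$, and $R_0=R_0(f)$, with the following property. Let $R_0\le b<a$ and let $Y$ be an $\eta$-separated set of $N$ points. Suppose that there are $\rho_1,\ldots,\rho_p\in[b,a]$ with $\rho_{j+1}\ge2\rho_j$ such that, for all $j$ and all $y\in Y$,
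\[ m(\rho_j)\le|y|\le M\bigl(a/(\log(a/b))^\alpha\bigr). \]
Then $f^{-1}(Y)\cap\Abar(b,a)$ contains an $\eta$-separated set of $N$ points.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm1}, assuming Lemma~\ref{lem:pull}]
Put $E_n=\Abar(b_n,a_n)$ and take $n_0$ so that (i), (ii) and $b_n\ge R_0$ hold for $n\ge n_0$. Let $n_1>n_0$. Since $a_{n_1}/b_{n_1}\ge2^{N-1}$, there is an $\eta$-separated set $Y_{n_1}\subset E_{n_1}$ of $N$ points. Repeated use of Lemma~\ref{lem:pull} gives $\eta$-separated sets $Y_n\subset E_n$ of $N$ points with $f(Y_n)\subset Y_{n+1}$, for $n=n_1-1,\ldots,n_0$. Lemma~\ref{lem:compact} now provides $\zeta$.

For the last statement, let $c_0$ be the fixed constant. As $J(f)$ is unbounded, it contains an $\eta$-separated set $Y$ of $N$ points of modulus at least $c_0$. For infinitely many $n_1$, Lemma~\ref{lem:pull} applies to $Y$ and $E_{n_1}$, so we may take $Y_{n_1}\subset f^{-1}(Y)$. Then all the sets $Y_n$ lie in $J(f)$, and Lemma~\ref{lem:compact} gives $\zeta\in J(f)$.
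\end{proof}

The rest of this section is devoted to Lemma~\ref{lem:pull}. Suppose that
\[ X=f^{-1}(Y)\cap\Abar(b,a) \]
contains no $\eta$-separated set of $N$ points. The idea is that $X$ then falls into fewer than $N$ small clusters, so some $y\in Y$ is not the image of any cluster centre. For this $y$, the clusters do not interfere with the minimum principle for $|f-y|$. This forces $M(r)$ to grow faster than Lemma~\ref{lem:Schottky} allows.

We shall choose $\alpha\ge N+2$, and then $p$, at the end of the proof; the constants $c$ and $C$ do not depend on them. By taking $R_0$ large, we can make $M(2t)/M(t)$ exceed any given constant for all $t\ge b$. We use this without further comment.

\subsection{Clusters of preimages}

Put $\tau_j=\eta(8\Lambda)^j$ for $0\le j\le N$. The greatest cardinality of a $\tau_j$-separated subset of $X$ is non-increasing in $j$ and lies in $\{0,\ldots,N-1\}$. Hence it is the same for two consecutive indices $j$ and $j+1$. Let $\{z_i\}$ be a largest $\tau_{j+1}$-separated subset of $X$. It has fewer than $N$ points, and it is also a maximal $\tau_j$-separated subset. Thus, with $s_i=2\tau_j|z_i|$,
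\[ X\subset\bigcup_iB(z_i,s_i). \]
The larger balls $B_i=B(z_i,\Lambda s_i)$ have radii $\tau_{j+1}|z_i|/4\le|z_i|/16$, and their closures are pairwise disjoint.

Call a radius $t\in[b,a]$ \emph{free} if $S(t)$ meets none of the $\overline{B_i}$. Then $f$ omits $Y$ on $S(t)$. Each ball excludes an interval of radii whose endpoints have ratio less than $2$. Hence, for integers $k\ge0$,
\begin{equation}\label{free}
\begin{gathered}
\mbox{every interval } [t,2^{N(k+1)}t]\subset[b,a]\\
\mbox{contains an interval } [r,2^kr] \mbox{ of free radii.}
\end{gathered}
\end{equation}
Also, each $\overline{B_i}$ meets at most $k_0+4$ of the shells $\Abar(2^{-k_0-1}\rho_l,2\rho_l)$. So there is a constant $p_0=p_0(d,K)$ such that, provided $p\ge p_0$, some $\rho\in\{\rho_1,\ldots,\rho_{p_0}\}$ satisfies
\begin{equation}\label{rho}
\rho\ge2^{k_0+N+3}b \quad\mbox{and}\quad \mbox{all radii in } [2^{-k_0-1}\rho,2\rho] \mbox{ are free}.
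\end{equation}
Define
\[ \ell=\log(a/\rho), \qquad a'=a/\ell^\alpha, \qquad W=M(a'). \]
Since $\ell\le\log(a/b)$, we have $|y|\le W$ for all $y\in Y$. Since $\ell\ge(p-p_0)\log2$, we can choose $p$, in terms of $\alpha$, $d$ and $K$, so that $\ell\ge3$ and $\ell^\alpha\le e^\ell$. Then $\rho\le a'$ and $2^{N+2}a'\le a$.

\subsection{A minimum principle}

Choose $y\in Y$ different from all the points $f(z_i)$, and put
\[ g=\frac{f-y}{\eta|y|}. \]
Then $|g(z_i)|\ge1$ for each $i$, because $Y$ is $\eta$-separated. We claim that
\begin{equation}\label{outward}
m(t,g)\le1 \quad\mbox{for every free radius } t\ge2^{N+2}a'.
\end{equation}

First we define balls $D_i$ with $B(z_i,s_i)\subset D_i\subset B(z_i,\Lambda s_i/2)$. If $\overline{B_i}$ is not contained in $\Abar(b,a)$, take $D_i=B(z_i,s_i)$. Otherwise $g$ has no zeros on the spheres $S(z_i,s)$ with $s_i\le s\le2^{k_0}s_i$. If $|g|>1$ on one of these spheres, let $D_i$ be the open ball that it bounds. If not, take $D_i=B(z_i,2s_i)$. In this last case, the maximum of $|g|$ on each of the spheres is at least $|g(z_i)|\ge1$. So Lemma~\ref{lem:shell}(b) applies to $g(z_i+\,\cdot\,)$ and gives
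\begin{equation}\label{removable}
\min_{S(z_i,2^{k_0}s_i)}|g|<\min_{\partial D_i}|g|.
\end{equation}
Let $\Omega=\Abar(b,a)\setminus\bigcup_iD_i$, and note that $g$ has no zeros in $\Omega$.

Next we find a free radius $t_1$ and a point $x\in\Omega$ such that
\begin{equation}\label{start}
t_1<|x|<2^{N+2}a', \qquad |g(x)|\le1, \qquad |g(x)|<m(t_1,g).
\end{equation}

\emph{Case 1:} $|y|\le M(2^{-k_0-2}\rho)$. Then $M(t,g)$ is as large as we please for $t\ge2^{-k_0-1}\rho$, while $m(\rho,g)\le2/\eta$ because $m(\rho)\le|y|$. By \eqref{sphere}, there must be $x\in\Abar(\rho/2,2\rho)$ with $|g(x)|\le1$. If $m(t_1,g)>1$ for some $t_1\in[2^{-k_0-1}\rho,\rho/2]$, then \eqref{start} holds, in view of \eqref{rho}. Otherwise, Lemma~\ref{lem:shell}(b) shows that it holds with $t_1=2^{-k_0}\rho$ and with $x$ replaced by a minimum point of $|g|$ on $S(\rho/2)$.

\emph{Case 2:} $|y|=M(t_0)$, where $2^{-k_0-2}\rho<t_0\le a'$. By \eqref{free} and \eqref{rho}, there are free radii
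\[ t_1\in[2^{-N-1}t_0,t_0/2] \quad\mbox{and}\quad t_2\in[2t_0,2^{N+1}t_0]. \]
On $\Bbar(0,t_0/2)$ we have $|f|\le|y|/2$, and so $1<|g|\le2/\eta$, whereas $M(t_2,g)$ is as large as we please. Join $S(t_1)$ to a maximum point of $|g|$ on $S(t_2)$ by a radial segment, and replace its parts inside the balls $B_i$ by shortest arcs on $\partial B_i$. This gives a path in $\Abar(t_1,t_2)$ of length at most $2t_2\le Ct_1$. Each point $v$ of the path satisfies
\[ \operatorname{dist}(v,D_i)\ge|v-z_i|/2\ge\eta|v|/2 \quad\mbox{for all } i. \]
If $|g|>1$ on all the balls $B(v,\eta|v|/2)$, then Lemma~\ref{lem:Harnack} gives $M(t_2,g)\le C$, which is false. Hence $|g(x)|\le1$ at some point $x$ of one of these balls. Necessarily $t_0/2<|x|<2t_2$, so $x\in\Omega$ and \eqref{start} holds.

Now let $t\ge2^{N+2}a'$ be free, and consider the minimum of $|g|$ over $\Omega\cap\Abar(t_1,t)$. Any $\overline{B_i}$ that meets $\Abar(t_1,t)$ lies in $A(t_1,t)$. The minimum is positive, so it is not attained at an interior point. By \eqref{start}, it is at most $1$ and is not attained on $S(t_1)$. Nor is it attained on any $\partial D_i$, since either $|g|>1$ there or \eqref{removable} holds. It is therefore attained on $S(t)$, which proves \eqref{outward}.

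\subsection{Completion of the proof}

Let $y_*$ be a point of $Y$ of least modulus, and put
\[ H=\log\frac{W}{\eta|y_*|}>1. \]
We first show that
\begin{equation}\label{seed}
\log\frac{M(2a')}{W}\ge\frac{cH}{\ell}.
\end{equation}
This rests on the inequality
\begin{equation}\label{low}
\log\frac{M(2\rho)}{|y_*|}\le C\log\frac{M(2\rho)}{M(\rho/2)},
\end{equation}
which is trivial if $|y_*|\ge M(\rho/2)$. Otherwise, apply Lemma~\ref{lem:shell}(a) to $(f-y_*)/(2|y_*|)$ with $s=\rho$, as we may by \eqref{rho} and because $m(\rho)\le|y_*|$. This gives
\[ \log\frac{M(2\rho)}{|y_*|}\ge\gamma\log\frac{M(\rho)}{|y_*|}-C, \]
and \eqref{low} follows on rearranging, since $\gamma>1$. As $a'\ge\rho$, we deduce from \eqref{low} and \eqref{three} that
\[ H\le\log\frac{M(2a')}{|y_*|}\le C\log\frac{M(2a')}{M(\rho/2)}\le C\ell\log\frac{M(2a')}{W}. \]
This is \eqref{seed}.

Let $k=\lceil\beta\log\ell\rceil+2$, where $\beta>0$ will be fixed shortly. Choose $\alpha\ge N+2$, in terms of $\beta$ and $N$, so that $\ell^\alpha\ge2^{N+2+N(k+1)}$ whenever $\ell\ge3$. By \eqref{free}, there is an interval $[r,2^kr]\subset[2^{N+2}a',a]$ of free radii. On the corresponding shell, the map $g_1=(f-y)/W$ has no zeros, and $m(t,g_1)\le1$ for $r\le t\le 2^kr$ by \eqref{outward}. Moreover $M(2r,g_1)\ge M(2a')/W$. Thus Lemma~\ref{lem:shell}(a) and \eqref{seed} give
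\[ \log M(2^{k-1}r,g_1)\ge\gamma^{k-2}\log M(2r,g_1)\ge c\gamma^{k-2}H/\ell. \]

On the other hand, in $A(2^{k-2}r,2^kr)$ the map $f/W$ omits the $N$ points of $W^{-1}Y$. These lie in $\Bbar(0,1)$ and have mutual distances at least $e^{-H}$. Since $m(2^{k-1}r)\le2W$, Lemma~\ref{lem:Schottky} with $\delta=\log2$ shows that $\log M(2^{k-1}r,g_1)\le CH$. Therefore
\[ \gamma^{\beta\log\ell}\le C_1\ell, \]
where $C_1$ depends only on $d$ and $K$. We fix $\beta=\beta(d,K)$ so that this fails for all $\ell\ge3$. This determines $\alpha$ and then $p$, and the contradiction proves Lemma~\ref{lem:pull}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sect4}

Constants may now depend also on $f$ and $\Phi$. Clearly (b) implies (c). Note that, for a sequence as in (b) or (c), there is $L$ such that every interval $[t,t+L]$ with $t$ large contains one of the numbers $\Phi(|x_k|)$.

To see that (a) implies (c), we adapt the argument of \cite[\S5]{RSSlow}. If (c) fails, then there is an increasing sequence $t_k\to\infty$ such that $|f(x)|>2|x|>2$ on the compact shell $\{x:|\Phi(|x|)-t_k|\le k\}$. There is then a bound $n_k$ for the number of consecutive steps that an orbit can spend in this shell. Take a non-decreasing sequence with $a_{n+1}\le a_n+1$ such that, for each $k$, we have $\Phi(a_n)=t_k$ for more than $n_k$ consecutive values of $n$. This sequence is admissible and violates (a).

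It remains to show that (c) implies (b) and that (b) implies (a). For the former we use Harnack's inequality, as in \cite{N,RSSlow}. If $(x_k)$ is as in (c) and $k$ is large, then
\begin{equation}\label{nearby}
m(t)\le1 \quad\mbox{for some } t\in\bigl[|x_k|/2,2|x_k|\bigr].
\end{equation}
Otherwise \eqref{sphere} would give $\log M(|x_k|)=O(\log|x_k|)$ along a subsequence, contrary to Lemma~\ref{lem:basic}(a). We now treat the two types of regular gauge separately.

\subsection{Coarse gauges}

Suppose that $r\Phi'(r)\log\log r$ is bounded above. Then $\Phi(2r)-\Phi(r)$ is bounded, so (c) implies (b) by \eqref{nearby}.

Assume (b) and let $(a_n)$ be admissible. Take $L$ as above, and so large that $\Phi(2r)-\Phi(r)\le L$ for all $r$. For large $n$, define $b_n$ and $a_n'$ by
\[ \Phi(b_n)=\Phi(a_n)-2pL \quad\mbox{and}\quad a_n'=a_n(\log a_n)^{\alpha+1}. \]
Then $b_n\to\infty$ and $\Phi(a_n')=\Phi(a_n)+O(1)$. Thus (a) will follow from Theorem~\ref{thm1} applied to $(b_n)$ and $(a_n')$.

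There are radii $\rho_1,\ldots,\rho_p$ with $m(\rho_j)\le1$ and $\Phi(\rho_j)-\Phi(b_n)\in[(2j-1)L,2jL]$, so (i) holds with the constant $1$. To check (ii), write $r=a_n$ and $\nu=\log M(r)/\log r$. For large $n$,
\[ a_n'/(\log(a_n'/b_n))^\alpha\ge2^{-\alpha}r\log r. \]
Applying \eqref{thin} with $\delta=1$ a total of $\lfloor\log\log r-\alpha\rfloor$ times, we get
\[ \log M(2^{-\alpha}r\log r)\ge\log M(r)+c\nu\log\log r. \]
Admissibility gives
\[ \log a_{n+1}'\le\log M(r)+(\alpha+2)(\log\nu+\log\log r). \]
Since $\nu\to\infty$, condition (ii) holds for large $n$.

\subsection{Fine gauges}

Let $\lambda(r)=\log r$ if $f$ has positive lower order, and $\lambda(r)=\log\log r$ otherwise. Write $T(r)=\log M(r)$. In both cases $\lambda(r)=O(\log T(r))$. In the remaining case of the theorem we have, for large $r$,
\begin{equation}\label{fine}
\frac{c_0}{\log\log r}\le r\Phi'(r)\le C_0\lambda(r),
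\end{equation}
with positive constants $c_0$ and $C_0$. By the lower bound, for each $L$ there is $\beta>0$ such that
\begin{equation}\label{window}
\Phi(r(\log r)^\beta)\ge\Phi(r)+L \quad\mbox{for large } r.
\end{equation}
We assume (c) throughout this subsection, and put $\sigma=1/(d+1)$. The first step is to show that (c) forces some extra growth.

\begin{lem}\label{lem:extra}
For all large $r$, we have $T(r)/\log r\ge T(r)^\sigma$.
\end{lem}

\begin{proof}
By \eqref{nearby} and \eqref{window}, there is $\beta$ such that every interval $[t,t(\log t)^\beta]$ with $t$ large contains a radius $\rho$ with $m(\rho)\le1$. So $A(\sqrt r,r)$ contains at least $c\log r/\log\log r$ disjoint shells $A(\rho/e,e\rho)$ with $m(\rho)\le1$.

Fix $\eps\in(0,1/e)$ so small that $N-1$ balls of radius $\eps$ cover at most half the area of $S(1)$. When $\rho$ is large, Lemma~\ref{lem:Schottky} shows that the points of $S(1)$ omitted by $f$ in such a shell do not include $N$ points with mutual distances at least $\eps$. The image of each shell thus covers at least half of $S(1)$. By Lemma~\ref{lem:count},
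\[ \left(\frac{T(r^2)}{\log r}\right)^{d-1}\ge\frac{c\log r}{\log\log r}. \]
Hence $T(r)\ge(\log r)^{1+1/d}$ for large $r$, which is equivalent to the claim.
\end{proof}

Let $C_1$ be a constant that serves as $C$ in Lemma~\ref{lem:Schottky}. By increasing $C_1$, and using Lemma~\ref{lem:Harnack} along a chain of balls, we may also assume that
\begin{equation}\label{chain}
T(r)\le e^{C_1/\delta}\log m(r)
\end{equation}
whenever $0<\delta\le1$ and $|f|>1$ on $A(re^{-\delta},re^\delta)$. As $\lambda(r)=O(\log T(r))$, we can fix $C_2$ so that $\delta(r)=C_2/\lambda(r)$ satisfies
\begin{equation}\label{delta}
e^{C_1/\delta(r)}\le T(r)^{\sigma/2} \quad\mbox{for large } r.
\end{equation}
Let $U(r)=A(re^{-\delta(r)},re^{\delta(r)})$ and $L_0=2C_0C_2$. By \eqref{fine}, for large $r$,
\begin{equation}\label{U}
|\Phi(|x|)-\Phi(r)|\le L_0 \quad\mbox{for } x\in U(r).
\end{equation}

We can now deduce (b). Let $r=|x_k|$ with $k$ large. If $|f|>1$ on $U(r)$, then \eqref{chain}, \eqref{delta} and Lemma~\ref{lem:extra} give
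\[ T(r)\le CT(r)^{\sigma/2}\log r\le CT(r)^{1-\sigma/2}, \]
which is false. So $U(|x_k|)$ contains a point at which $|f|\le1$, and (b) follows from \eqref{U}. For (a) we need a covering lemma for these thin shells.

\begin{lem}\label{lem:thin}
Let $\beta>0$. Then the following holds for all sufficiently large $\rho$ with $m(\rho)\le1$. If $1\le W\le M(\rho)T(\rho)^\beta$, and $Y\subset\Bbar(0,W)$ consists of $N$ points with mutual distances at least $W/T(\rho)^\beta$, then $f(U(\rho))$ meets $Y$.
\end{lem}

\begin{proof}
Write $T=T(\rho)$ and $\delta=\delta(\rho)$. If $f$ omits $Y$ in $U(\rho)$, then Lemma~\ref{lem:Schottky}, applied to $f/W$ with $H=\beta\log T$, and \eqref{delta} give
\[ \log\frac{M(\rho e^{\delta/2})}{W}\le\beta T^{\sigma/2}\log T. \]
By \eqref{thin} and Lemma~\ref{lem:extra}, the left-hand side is at least $c\delta^CT^\sigma-\beta\log T$. Since $1/\delta=O(\log T)$, this is impossible for large $\rho$.
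\end{proof}

Let $(a_n)$ be admissible. By (b), there is $L\ge2L_0+1$ such that, for large $n$ and $1\le j\le N$, we can choose $\rho_{n,j}$ with
\[ m(\rho_{n,j})\le1 \quad\mbox{and}\quad \Phi(\rho_{n,j})-\Phi(a_n)\in[(2j-1)L,2jL]. \]
By an \emph{$n$-transversal} we mean a set consisting of one point from each of the shells $U(\rho_{n,1}),\ldots,U(\rho_{n,N})$. By \eqref{U}, any $n$-transversal lies in
\[ E_n=\{x:0\le\Phi(|x|)-\Phi(a_n)\le(2N+1)L\}, \]
and the values of $\Phi(|x|)$ at its points differ by at least $1$. It follows from \eqref{window} that these points have modulus at most $W_n=a_n(\log a_n)^\beta$, for a fixed $\beta$. It follows from \eqref{fine} that their mutual distances are at least $a_n/(C_0\log a_n)$.

Now $\rho_{n,j}\ge a_n$, so $a_{n+1}=O(M(\rho_{n,j}))$. Hence there is $n_0$ such that, for $n\ge n_0$, Lemma~\ref{lem:thin} applies to each $\rho_{n,j}$ and each $(n+1)$-transversal, with $W=W_{n+1}$ and with $\beta+2$ in place of $\beta$. Therefore the preimage of any $(n+1)$-transversal contains an $n$-transversal. The same lemma, applied to a fixed set of $N$ points of $J(f)$, shows that $J(f)$ contains an $n_1$-transversal for every large $n_1$. Pulling this back to time $n_0$ and using Lemma~\ref{lem:compact}, we obtain $\zeta\in J(f)$ with $f^n(\zeta)\in E_n$ for all large $n$. This proves (a), and with it Theorem~\ref{thm2}. \qed

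\subsection{Proof of the Corollary}

For (i), put $x_k=f^k(x)$. As $|x_{k+1}|/|x_k|\to1$, there is a gauge for which $r\Phi'(r)$ tends to infinity so slowly that \eqref{range} holds and $\Phi(|x_{k+1}|)-\Phi(|x_k|)$ is bounded. This gauge is regular and (c) holds. Since $r\Phi'(r)\to\infty$, the point given by (a) satisfies $|f^n(\zeta)|/a_n\to1$.

For (ii), suppose that $m(r)\le b$ for all $r$, where $b>0$. The compact set
\[ E=\{x\in\Abar(r/4,r/2):|f(x)|\le b\} \]
meets every sphere $S(t)$ with $r/4\le t\le r/2$. By spherical symmetrisation \cite{Sarvas}, $\capac(E,B(0,2r))$ is at least the capacity of the corresponding radial segment, which is a positive constant. Lemma~\ref{lem:two} gives $\log(M(2r)/M(r))\ge c\log(M(2r)/b)$ for large $r$, and hence
\[ \log(M(2r)/b)\ge(1+c)\log(M(r)/b). \]
So $f$ has positive lower order. Statement (c) holds for every gauge, and the result follows from Theorem~\ref{thm2} with $\Phi(r)=(\log r)^2$ for large $r$. \qed

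\section{Proof of Theorem~\ref{thm3}}\label{sect5}

\subsection{Barriers}

Let $R>0$ and $1<e^{5\Delta}<2$. We say that the annulus $A=\Abar(Re^{3\Delta},Re^{5\Delta})$ in the complex plane is a \emph{barrier} for a function $F$ if
\[ |F-R|>R/2 \mbox{ on } A \quad\mbox{and}\quad |F|>2R \mbox{ on } A\setminus B(R,R/4). \]
No orbit has three consecutive points in a barrier. Indeed, if $z$ and $F(z)$ lie in $A$, then $F(z)\notin B(R,R/4)$, and so $|F(F(z))|>2R$. The next lemma inserts a thin barrier while keeping the function small at prescribed radii inside it.

\begin{lem}\label{lem:barrier}
Given $L\in\N$ and $\eps>0$, there is $\kappa>0$ with the following property. Let $g$ be entire and suppose that $R\ge1/\kappa$ and $\Delta>0$ satisfy
\[ \Delta\log\log\bigl(R+M(2R,g)\bigr)\le\kappa. \]
Let $E\subset[R,Re^{6\Delta}]$, and suppose either that $E$ has at most $L$ points or that $\Delta\log R\le\kappa$. Then there is a function $F$, holomorphic in $B(0,Re^{7\Delta})$, such that
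\begin{itemize}
\item[(a)] $|F(z)-g(z)|<\eps$ when $|z|\le R$ and $\operatorname{Re}z\le R/2$;
\item[(b)] $|F|<\eps$ on $E$;
\item[(c)] $\Abar(Re^{3\Delta},Re^{5\Delta})$ is a barrier for $F$.
\end{itemize}
\end{lem}

\begin{proof}
We work with $w=z/R$. Limits refer to $\kappa\to0$, so that $R\to\infty$ and $\Delta\to0$, and the constants $c$ and $C$ are absolute. Put
\[ n=\bigl\lceil\Delta^{-2}\log(R+M(2R,g))\bigr\rceil. \]
Then $\Delta\log n\to0$ and $n\Delta\ge\Delta^{-1}\log R$, and both $R$ and $M(2R,g)$ are at most $e^n$.

We begin with a model function on a thin annulus. Let $\omega$ be the harmonic measure, in $A(e^{2\Delta},e^{7\Delta})$, of the part of the outer circle where $|\arg w|>1/10$. Extend $\omega$ by reflection to $A(e^{-3\Delta},e^{7\Delta})$, so that $\omega\le0$ for $|w|\le e^{2\Delta}$. A bounded harmonic function in a thin rectangle that vanishes on the long sides decays exponentially away from the ends. Applying this in the coordinate $\log w$ to $\omega$, and to $\omega-(\log|w|-2\Delta)/(5\Delta)$, we get
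\begin{align}
|\omega(w)|&\le e^{-c/\Delta} &&\mbox{for } |\arg w|\le1/20,\label{small}\\
\omega(w)&\ge1/6 &&\mbox{for } |\arg w|\ge1/5,\ |w|\ge e^{3\Delta}.\label{big}
\end{align}
The mean of $\omega$ over $|w|=t$ is $\mu(\log t-2\Delta)$, where $\mu=(1-\frac1{10\pi})/(5\Delta)>1$. Choose $\nu\in[n^2,n^2+1]$ so that $\nu\mu$ is an integer. Then there is a holomorphic function $\Psi$ on $A(e^{-3\Delta},e^{7\Delta})$ with $\log|\Psi|=\nu\omega$ and $\Psi(e^{2\Delta})=1$. By \eqref{small} and the gradient estimate for harmonic functions,
\begin{equation}\label{Psi}
\Psi-1=O(n^2e^{-c/\Delta})=O(e^{-c/(2\Delta)})
\end{equation}
on the set $V=\{e^{\Delta\tau}:-1\le\operatorname{Re}\tau\le13/2,\ |\operatorname{Im}\tau|\le1\}$.

Let $k=\lfloor1/\Delta\rfloor$. If $\Delta\log R\le\kappa$, then the bound in \eqref{Psi} is $o(1/R)$, and we put $P=0$. Otherwise, let $P$ be the interpolation polynomial, of degree less than $L$, with $P(w^k)=1-\Psi(w)$ for $w\in R^{-1}E$. The map $w\mapsto w^k$ sends $V$ conformally onto a set containing a fixed neighbourhood of $[1,e^6]$, and sends $R^{-1}E$ into $[1,e^6]$. So Hermite's integral formula and \eqref{Psi} show that the coefficients of $P$ tend to zero, however close together the nodes are. In either case $P(w^k)=o(1)$ for $|w|\le e^{7\Delta}$, and the function
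\[ G(w)=1-\Psi(w)-P(w^k)=\sum_{j=-\infty}^\infty c_jw^j \]
is $o(1/R)$ on $R^{-1}E$.

Since $|G|\le3$ on $\Abar(e^{-2\Delta},e^{2\Delta})$, we have $|c_j|\le3e^{-2\Delta|j|}$. Write $G=G_-+G_0+G_+$, splitting the series into the ranges $j<-n$, $|j|\le n$ and $j>n$. The sum of the $|c_j|$ with $|j|>n$ is at most $3\Delta^{-1}R^{-2/\Delta}$. Hence
\begin{equation}\label{tails}
G_+=o(1/R) \mbox{ for } |w|\le1 \quad\mbox{and}\quad G_-=o(1/R) \mbox{ for } |w|\ge1.
\end{equation}
Also $|G_0(w)|\le e^n\max\{1,|w|^{-n}\}$ for $0<|w|\le e^{7\Delta}$.

We now join the model to $g$ by means of a polynomial cut-off. Let $V_0=\{|w|\le1,\ \operatorname{Re}w\le1/2\}$ and $V_1=\Bbar(1,1/4)$. By Runge's theorem, there is a fixed polynomial $\chi_0$ with $|\chi_0(w)|\le|w|/200$ on $V_0$ and $|1-\chi_0|\le1/200$ on $V_1$. The polynomial
\[ \chi=\sum_{j=n}^{2n-1}\binom{2n-1}{j}\chi_0^j(1-\chi_0)^{2n-1-j} \]
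satisfies $|\chi(w)|\le e^{-3n}|w|^n$ on $V_0$ and $|1-\chi|\le e^{-3n}$ on $V_1$, and $|\chi|\le e^{Cn}$ for $|w|\le2$. Define
\[ F(Rw)=(1-\chi(w))g(Rw)+R\chi(w)G_0(w)+RG_+(w). \]
This is holomorphic for $|w|<e^{7\Delta}$, as $\chi$ vanishes to order at least $n$ at the origin. On $V_0$ we have $|F(Rw)-g(Rw)|\le e^{-2n}+e^{-n}+o(1)$, which gives (a). For $1\le|w|<e^{7\Delta}$,
\[ F(Rw)-RG(w)=(1-\chi(w))\bigl(g(Rw)-RG_0(w)\bigr)-RG_-(w). \]
By \eqref{tails} and the bounds on $\chi$, this is $o(1)$ if $w\in V_1$, and it is always $O(e^{Cn})$. In particular (b) holds.

Finally, let $e^{3\Delta}\le|w|\le e^{5\Delta}$, so that $|\Psi(w)|\ge1$. If $w\in V_1$, then $|F(Rw)-R|\ge R-o(R)$. If $|w-1|\ge1/4$, then $|\arg w|\ge1/5$, so $|\Psi(w)|\ge e^{n^2/6}$ by \eqref{big}, and therefore $|F(Rw)|>2R$. This proves (c).
\end{proof}

\subsection{Construction of the examples}

We may assume that $\Phi(0)=0$. Put $r_k=\Phi^{-1}(k)$ for $k\in\N$. We shall construct radii $\rho_j\in\{r_k\}$ increasing to infinity, annuli $A_j\subset\Bbar(0,\rho_j)$ on which $\Phi(|z|)$ ranges over an interval of length $j$, and functions $F_j$ holomorphic near $\Bbar(0,\rho_j)$, such that
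\begin{equation}\label{induct}
A_1,\ldots,A_j \mbox{ are barriers for } F_j, \quad\mbox{and}\quad m(r_k,F_j)<1 \mbox{ for } r_k\le\rho_j.
\end{equation}
These properties are stable under small perturbations. We can therefore choose $0<\eps_j<1$, with $\eps_j\le\eps_{j-1}/2$, so that they hold for every function within $2\eps_j$ of $F_j$ on $\Bbar(0,\rho_j)$. We shall also arrange that $|F_{j+1}-F_j|<\eps_j$ on this disc.

Start with $F_0=0$ and $\rho_0=r_1$, and suppose that $F_{j-1}$ has been constructed. For $i\ge2$, let $\ell_i=\log(r_{(i+1)j}/r_{ij})$. The hypothesis on $\Phi$ gives
\begin{equation}\label{ell}
\ell_i\log\log r_{ij}\to0 \quad\mbox{as } i\to\infty.
\end{equation}
It follows that $\liminf_{i\to\infty}\ell_i\log i=0$. For otherwise $\log r_{ij}\ge ci/\log i$ for some $c>0$ and all large $i$, and then \eqref{ell} would fail. Let $i\to\infty$ through the indices at which $\ell_i\log i$ reaches a new minimum. For these indices, $\ell_i\log i\to0$ and $\ell_i\le\min\{\ell_{i-1},\ell_{i-2}\}$. Define $R$ and $\Delta$ by
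\begin{equation}\label{RDelta}
Re^{3\Delta}=r_{ij} \quad\mbox{and}\quad Re^{5\Delta}=r_{(i+1)j}.
\end{equation}
Then $\Delta=\ell_i/2$ and $R\ge r_{(i-2)j}$. Hence the set $E$ of those $r_k$ that lie in $[R,Re^{5\Delta}]$ has at most $3j+1$ points.

Fix $\rho'>\rho_{j-1}$ so that $F_{j-1}$ is holomorphic near $\Bbar(0,\rho')$ and no $r_k$ lies in $(\rho_{j-1},\rho']$. The product
\[ \Pi(z)=\prod_{\rho_{j-1}<r_k\le R}(1+z/r_k) \]
has $O(i)$ factors, so $\log|\Pi|=O(i)$ on $\Bbar(0,\rho')$. By Cauchy's estimates, $F_{j-1}/\Pi$ has a Taylor polynomial $Q$ of degree $O(i)$ such that $g=Q\Pi$ satisfies $|g-F_{j-1}|<\eps_{j-1}/2$ on $\Bbar(0,\rho_{j-1})$. As $g$ has degree $O(i)$ and is bounded on a fixed disc, $\log^+M(2R,g)=O(i\log R)$. Therefore
\[ \Delta\log\log\bigl(R+M(2R,g)\bigr)\le\ell_i\bigl(\log i+\log\log R+O(1)\bigr)\to0. \]
For large $i$, Lemma~\ref{lem:barrier} with $\eps=\eps_{j-1}/2$ now provides a function $F_j$. It is within $\eps_{j-1}$ of $F_{j-1}$ on $\Bbar(0,\rho_{j-1})$. It has modulus less than $1$ on $E$, and also at the points $-r_k$ with $\rho_{j-1}<r_k\le R$, where $g$ vanishes. Thus \eqref{induct} holds with $A_j=\Abar(Re^{3\Delta},Re^{5\Delta})$ and $\rho_j=Re^{5\Delta}$.

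The functions $F_j$ converge locally uniformly to an entire function $f$, for which every $A_j$ is a barrier and $m(r_k,f)<1$ for all $k$. Hence $f$ is transcendental and satisfies statement (b) of Theorem~\ref{thm2}. Suppose that $z\in I(f)$ and that the differences in \eqref{jump} are bounded above by $L>0$. Take $j>3L$ so large that $|z|$ is less than the inner radius of $A_j$, and let $n$ be the last time at which $|f^n(z)|$ is less than this radius. The next three iterates all lie in $A_j$, which is impossible. This proves \eqref{jump}.

Finally, suppose that $r\Phi'(r)/\log r\to\infty$. We repeat the construction with the discs replaced by sets
\[ X_j=\Bbar(0,\rho_j)\cup[\rho_j,\rho_j'], \quad\mbox{where } \rho_j'>\rho_j. \]
In place of the second condition in \eqref{induct}, we require that $|F_j|<1$ on a compact set $Z_j\subset X_j$ that meets every circle $|z|=r\le\rho_j'$. Start with $F_0=0$, $\rho_0'=2\rho_0$ and $Z_0=X_0$.

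Given $F_{j-1}$, take $s>0$ so small that $e^{sz}$ is injective on a horizontal strip containing $X_{j-1}$. The image of $X_{j-1}$ and the segment $[0,\exp(-s\rho_{j-1}')]$ are disjoint compact sets whose union has connected complement. By Runge's theorem, there is a polynomial $Q$ such that $g(z)=Q(e^{sz})$ satisfies
\[ |g-F_{j-1}|<\eps_{j-1}/2 \mbox{ on } X_{j-1} \quad\mbox{and}\quad |g|<1/2 \mbox{ on } (-\infty,-\rho_{j-1}']. \]
Define $R$ and $\Delta$ by \eqref{RDelta}. As $i\to\infty$, we now have $\Delta\log R\to0$, while $\log\log(R+M(2R,g))=O(\log R)$. So, for large $i$, Lemma~\ref{lem:barrier} applies with $\eps=\eps_{j-1}/2$ and $E=[R,Re^{6\Delta}]$, and yields $F_j$. Take $A_j$ and $\rho_j$ as before, and put
\[ \rho_j'=Re^{6\Delta} \quad\mbox{and}\quad Z_j=Z_{j-1}\cup[-R,-\rho_{j-1}']\cup E. \]
The limit function $f$ satisfies $m(r,f)\le1$ for all $r$, and \eqref{jump} follows as above. \qed

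\end{document}
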